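\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lb}{\bar{\lambda}}

\title{Non-Minimal Four-Loop Inflation with a Quantized Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inflation driven by a scalar field with a quartic coupling $\lambda$ and a large curvature coupling $\xi$. The term $\alpha R^2$ required by renormalization is included, and so are the quantum fluctuations of the metric. We show that, to all loop orders and up to relative corrections of order $1/\xi$, the inflaton potential is the vacuum energy of flat-space $\phi^4$ theory with the coupling $\lb=\lambda+3\xi^2/(2\alpha)$. The slope of the inflationary plateau, which fixes the spectral index $n_s$ and the tensor-to-scalar ratio $r$, is calculated at four loops. It does not depend on the renormalization scale, and no expansion in $\xi R$ is made. The metric fluctuations multiply the slope by $(\lb/\lambda)^2$ at lowest order, so that calculations on a classical background can miss most of the effect. The slope is positive, the tree-level attractor is not recovered at large $\xi$, and inflation ends. For $\lambda=0.5$, $\lb=1.5$ and 55 e-folds we find $n_s\simeq0.972$ and $r\simeq0.0056$, whereas a classical metric gives $0.966$ and $0.0037$.

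\noindent
{\it keywords:} four-loop effective potential, non-minimal coupling, spectral index, tensor-to-scalar ratio
\end{abstract}

\section{Introduction}

Observations of the cosmic microwave background (CMB) have become precise enough to test radiative corrections to the inflaton potential. A combined analysis of Planck, SPT, ACT and BICEP/Keck gives $n_s=0.9682\pm0.0032$ and $r<0.034$, and the spectral index moves to $0.9728\pm0.0029$ when DESI data are added \cite{Balkenhol}. At tree level, a scalar field with a quartic interaction and a large curvature coupling predicts the attractor values $n_s\simeq1-2/N$ and $r\simeq12/N^2$, where $N$ is the e-folding number \cite{KLR}. Corrections to the potential at the percent level suffice to bridge the difference \cite{ACT}. They should therefore be calculated in a controlled approximation.

In this paper we do so using $1/\xi$ as the expansion parameter. The quantum theory of the scalar field and the metric then reduces to ordinary $\phi^4$ theory in flat spacetime, with a shifted quartic coupling and a mass that depends on the inflaton. The reduction holds at every loop order. It allows us to obtain the slope of the potential at four loops from known flat-space quantities. The result is Eq.~(\ref{kappa}), with the coefficients (\ref{E}) and (\ref{B}).

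Inagaki, Nakanishi and Odintsov \cite{INO} computed $n_s$ and $r$ from a two-loop potential that is linear in the curvature \cite{Odintsov}. Their values depend on the renormalization scale. They left open whether the attractor is reached for $\xi>10^5$, and conjectured that de Sitter expansion is unstable for positive $\xi$. Ghilencea \cite{Ghilencea} added the terms quadratic in the curvature at two loops, and integrated out the scalar field at large $\xi$ at one loop. The leading logarithms were summed to all orders in Ref.~\cite{FIT}. The metric is classical in all these works.

A large $\xi$ generates a large $R^2$ term \cite{SM}, and with it a dynamical scalar mode of the metric, the scalaron. The resulting classical model, its heavy mode and the shift of the quartic coupling are well known \cite{mixed}. The work closest to ours is that of Ema, Mukaida and van de Vis \cite{EMV}; see also Ref.~\cite{SS}. They kept the scalar part of the metric, derived the two-loop renormalization group (RG) equations, and studied the effect of the induced mass and cosmological constant on inflation. We recover the large-$\xi$ limit of their equations as a check. One-loop thresholds of heavy modes were considered in a related model in Ref.~\cite{Lee}. To our knowledge the all-order reduction, the four-loop slope and its enhancement by the metric fluctuations have not been given before.

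In Sec.~2 we derive the effective Lagrangian, both for a quantized and for a classical metric. The slope of the potential is calculated in Sec.~3 and converted into inflationary parameters in Sec.~4. Sec.~5 treats the exit from inflation. The formulae are evaluated and compared with the data in Sec.~6, and Sec.~7 contains our conclusions.

\section{All-loop effective Lagrangian in Einstein frame}

We set the reduced Planck mass to one and take the Jordan-frame Lagrangian
\begin{equation}
\mathcal{L}^{(J)}=\sqrt{-g}\left[\frac12(1+\xi\phi^2)R+\alpha R^2-\frac12(\partial\phi)^2-\frac{\lambda}{24}\phi^4\right].
\label{L}
\end{equation}
With these signs the conformal coupling is $\xi=-1/6$. A single $\phi$ loop makes $\alpha$ run at a rate of about $\xi^2/(32\pi^2)$. We therefore consider the limit
\begin{equation}
\xi\to\infty\qquad\mbox{with}\quad\lambda\quad\mbox{and}\quad w\equiv\frac{16\pi^2\alpha}{\xi^2}>0\quad\mbox{fixed}.
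\label{limit}
\end{equation}
For couplings of order one the observed scalar amplitude requires $\xi\sim10^4$, so the limit is a good approximation.

The quantum theory is defined by dimensional regularization of (\ref{L}) and $\overline{\rm MS}$ subtraction at a constant scale $\mu$. As in Refs.~\cite{INO,Ghilencea}, this is done in the Jordan frame. Gravity is treated as an effective field theory. Operators absent from (\ref{L}), including a mass and a cosmological constant, are assumed to have coefficients no larger than their counterterms. Our statements hold order by order in the loop expansion, and errors in $1/\xi$ are quoted up to logarithms.

We introduce an auxiliary field $F=1+X$ and write
\begin{gather}
\mathcal{L}^{(J)}=\sqrt{-g}\left[\frac12FR-\frac12(\partial\phi)^2-\Lambda-\frac12m^2\phi^2-\frac{\lb}{24}\phi^4\right],
\label{Laux}\\
\Lambda=\frac{X^2}{16\alpha},\qquad m^2=-\frac{\xi X}{4\alpha},\qquad\lb=\lambda+\frac{3\xi^2}{2\alpha}.
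\label{map}
\end{gather}
The last three terms of (\ref{Laux}) add up to $-\lambda\phi^4/24-(X-\xi\phi^2)^2/(16\alpha)$. The Gaussian integral over $X$ sets $X=\xi\phi^2+4\alpha R$ and returns (\ref{L}). Its determinant is ultralocal and equals one in dimensional regularization, so the two forms define the same quantum theory. During inflation $X$ is positive and not small. The field $\phi$ then sits in one of two symmetry-breaking minima, where its squared mass is $-2m^2$.

The dependence on $\xi$ is isolated by the rescaling $x^\mu=\sqrt{\xi}\,x'^\mu$, $\phi=\chi/\sqrt{\xi}$, which gives
\begin{equation}
S=\xi\int d^4x'\sqrt{-g}\,\frac12FR-\int d^4x'\sqrt{-g}\left[\frac12(\partial\chi)^2+\frac{\lambda}{24}\chi^4+\frac{\pi^2}{w}(X-\chi^2)^2\right].
\label{Sres}
\end{equation}
The second term is independent of $\xi$, and the mass of $\chi$ is of order $\xi^0$. The first term is Einstein gravity with a canonical scalar, written in another frame, so its quadratic part is invertible after gauge fixing. We call the fluctuations of $g_{\mu\nu}$ and $F$, together with the ghosts, the gravitational fields. Their propagators are of order $1/\xi$, and the vertices from the first term are of order $\xi$.

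We now integrate out all momenta of the order of the $\chi$ mass. The integral over $\chi$ at fixed $g_{\mu\nu}$ and $F$ turns the second term into a functional $W[g,F]$. It contains all $\chi$ loops and is independent of $\xi$. Consider a one-particle irreducible graph of the gravitational fields with $I$ propagators, $n_1$ vertices from the first term and $n_2$ vertices from $W$. It has $l=I-n_1-n_2+1$ gravitational loops, so its order is
\begin{equation}
\xi^{\,n_1-I}=\xi^{\,1-l-n_2}.
\label{count}
\end{equation}
Only three contributions are not suppressed by $1/\xi$:
\begin{itemize}
\item $(l,n_2)=(0,0)$ is the first term of (\ref{Sres});
\item $(l,n_2)=(0,1)$ is $W$ itself;
\item $(l,n_2)=(1,0)$ is the determinant of the massless gravitational fields. It contains no scale and vanishes when expanded in the external momenta.
\end{itemize}

Since $\chi$ is massive, $W$ has a local expansion in derivatives and curvatures, with coefficients of order $\xi^0$. Its first term is minus the vacuum energy of the flat-space theory at constant $X$. The field equations balance this term against $\xi FR$. Hence the curvature and the squared time derivatives are of order $1/\xi$ in the coordinates $x'$, and so are the squared momenta of modes crossing the horizon. All further terms of $W$ are thus relative corrections of order $1/\xi$. The loops that remain are those of single-field inflation. They are controlled by the squared Hubble rate in Planck units, which is of order $\xi^{-2}$.

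Returning to the original variables, we obtain to all loop orders, and up to relative corrections of order $1/\xi$,
\begin{gather}
\mathcal{L}^{(J)}_{eff}=\sqrt{-g}\left[\frac12FR-V(X)\right],\qquad
V=\frac{m^4}{16\pi^2}\bigl[w+e(u,L)\bigr],
\label{V}\\
u=\frac{\lb}{16\pi^2},\qquad L=\ln\frac{-2m^2}{\mu^2}.
\end{gather}
Here $m^4w/(16\pi^2)=\Lambda$, and $m^4e/(16\pi^2)$ is the minimum of the flat-space effective potential of the theory with potential $m^2\phi^2/2+\lb\phi^4/24$. Neither of the terms we have kept depends on the gauge chosen for the metric. The Weyl transformation $\tilde g_{\mu\nu}=Fg_{\mu\nu}$ gives the Einstein-frame Lagrangian
\begin{equation}
\mathcal{L}^{(E)}_{eff}=\sqrt{-\tilde g}\left[\frac12\tilde R-\frac12(\tilde\partial\varphi)^2-U\right],\qquad
\varphi=\sqrt{\frac32}\ln F,\qquad U=\frac{V}{F^2}.
\label{LE}
\end{equation}

The same counting fixes the RG equations. At leading order the counterterms are those of the $\phi$ theory in a background. They correct the term $FR$ only at relative order $1/\xi$, so $X$ does not run. Let a prime on a coupling denote $\mu\,d/d\mu$, and define the flat-space RG functions by
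\begin{equation}
u'=\beta(u),\qquad(m^2)'=\gamma(u)\,m^2,\qquad\Lambda'=\frac{b(u)\,m^4}{16\pi^2}.
\label{RGflat}
\end{equation}
Inserting (\ref{map}), we find $w'=b-2\gamma w$ and
\begin{equation}
\frac{\alpha'}{\alpha}=-\frac{b}{w},\qquad
\frac{\xi'}{\xi}=\gamma-\frac{b}{w},\qquad
\frac{\lambda'}{16\pi^2}=\beta-\frac{3\gamma}{w}+\frac{3b}{2w^2}.
\label{RG}
\end{equation}
These equations hold to all orders and for any number of scalar components. For four components the two-loop functions are $\beta=4u^2-26u^3/3$, $\gamma=2u-5u^2/3$ and $b=2$ \cite{Kleinert,Kastening}. With $\lambda_H=\lambda/6$ and $a=\xi^2/(4\alpha)$, Eq.~(\ref{RG}) becomes
\begin{align}
\lambda_H'&=\frac{24\lambda_H^2+24a\lambda_H+8a^2}{16\pi^2}-\frac{312\lambda_H^3+816a\lambda_H^2+696a^2\lambda_H+192a^3}{(16\pi^2)^2},\nonumber\\
\frac{\xi'}{\xi}&=\frac{12\lambda_H+4a}{16\pi^2}-\frac{60(\lambda_H+a)^2}{(16\pi^2)^2},\qquad
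\frac{\alpha'}{\alpha}=-\frac{8a}{16\pi^2}.
\end{align}
Every coefficient agrees with the limit (\ref{limit}) of the scalar terms in Secs.~2.3 and 2.4 of Ref.~\cite{EMV}, where they were obtained by a different method.

For comparison we also treat the setting of Refs.~\cite{INO,Ghilencea}, in which only $\phi$ is quantized and $w=0$ is allowed. In (\ref{L}) the field $\phi$ has the quartic coupling $\lambda$ and the mass parameter $m^2=-\xi R$. This exceeds the curvature by a factor $\xi$, so the derivative expansion applies again and gives
\begin{equation}
\mathcal{L}^{(J)}_{cl}=\sqrt{-g}\left[\frac12R+h(R)\right],\qquad
h=\frac{\xi^2R^2}{16\pi^2}\left[w-e\left(\frac{\lambda}{16\pi^2},\ln\frac{2\xi R}{\mu^2}\right)\right].
\label{Lcl}
\end{equation}
The Legendre transformation $X=2h_R$, $V=Rh_R-h$ brings this to the form $FR/2-V(X)$. The two treatments agree at tree level, but the loops involve $\lb$ in (\ref{V}) and $\lambda$ in (\ref{Lcl}). The difference is scalaron exchange. The squared scalaron mass is smaller than that of the field in the loop by a factor of order $1/\xi$, so the metric cannot be held fixed at the relevant momenta.

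\section{Four-loop slope of the potential}

At tree level $V\propto X^2$, and $U$ has an exactly flat plateau. We measure its quantum slope by
\begin{equation}
\kappa\equiv\frac{d\ln V}{dt}-2,\qquad t\equiv\ln X.
\end{equation}
At fixed $\mu$ we have $m^4\propto X^2$ and $dL/dt=1$, so $\kappa=\partial_Le/(w+e)$. The vacuum energy $V$ is independent of $\mu$. By (\ref{RGflat}) this is the statement
\begin{equation}
(2-\gamma)\,\partial_Le=b+2\gamma e+\beta\,\partial_ue.
\label{CS}
\end{equation}
As in the usual RG improvement \cite{improve}, we may therefore remove all logarithms by evaluating the couplings at the scale $\mu=M(X)$ defined by
\begin{equation}
M^2=\frac{\xi(M)}{2\alpha(M)}\,X.
\end{equation}
With $E(u)=e(u,0)$ and $B(u)=\partial_Le(u,0)$, we obtain
\begin{equation}
V=\frac{M^4}{64\pi^2}(w+E),\qquad
\kappa=\frac{B(u)}{w+E(u)},\qquad
B=\frac{b+2\gamma E+\beta\,dE/du}{2-\gamma}.
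\label{kappa}
\end{equation}
No arbitrary scale remains. The last relation also gains one loop, since $B$ at four loops requires $E$ only at three.

We take the three-loop effective potential from Eq.~(2) of Ref.~\cite{Chung}. In the variable $y=(m^2+\lb\phi^2/2)/(-2m^2)$ it equals $m^4/(16\pi^2)$ times $v_0/u+v_1+uv_2+u^2v_3$, where, with $\ell=L+\ln y$,
\begin{align}
v_0&=\frac23(y-1)^2-\frac32,\qquad v_1=y^2\left(\ell-\frac32\right),\nonumber\\
v_2&=\frac12y^2(\ell-1)^2+\frac12y(2y+1)\left(\ell^2-4\ell+5-4\sigma\right).
\end{align}
The three-loop term is needed only at $y=1$ and $L=0$, where $\lb\phi^2=-6m^2$ and
\begin{equation}
v_3=\frac1{576}-6\left(-\frac{2363}{576}+\frac{13}{4}\sigma+\frac34\zeta_3\right)+36\left(-\frac{4487}{2304}+\frac{11}{8}\sigma\right)+\tau .
\end{equation}
Here $\zeta_n$ is the Riemann zeta function at $n$, and
\begin{align}
\sigma&=\frac{1}{\sqrt3}\,{\rm Cl}_2\!\left(\frac\pi3\right)=0.585977,\nonumber\\
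\tau&=18\sigma^2-24\,{\rm Li}_4\!\left(\frac12\right)+\frac{51}{2}\zeta_4+\pi^2\ln^22-\ln^42=25.87143.
\end{align}
The minimum lies at $y=1-\frac34u\,\partial_yv_1+O(u^2)$. Its value is
\begin{equation}
e=-\frac{3}{2u}+v_1+u\left[v_2-\frac38(\partial_yv_1)^2\right]
+u^2\left[v_3-\frac34\partial_yv_1\,\partial_yv_2+\frac9{32}(\partial_yv_1)^2\partial_y^2v_1\right]+O(u^3),
\label{emin}
\end{equation}
where everything is evaluated at $y=1$. There $\partial_yv_1=2(L-1)$, $\partial_y^2v_1=2L$ and $\partial_yv_2=\frac72L^2-8L+\frac{13}{2}-10\sigma$. Setting $L=0$ gives
\begin{align}
E&=-\frac{3}{2u}-\frac32+\left(\frac{13}{2}-6\sigma\right)u+\left(-\frac{5147}{144}+15\sigma-\frac92\zeta_3+\tau\right)u^2+O(u^3)\nonumber\\
&=-\frac{3}{2u}-\frac32+2.9841\,u-6.4912\,u^2+O(u^3).
\label{E}
\end{align}

The RG functions for one component are, through four loops \cite{Kleinert,Kastening},
\begin{align}
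\beta&=3u^2-\frac{17}{3}u^3+\left(\frac{145}{8}+12\zeta_3\right)u^4-\left(\frac{3499}{48}+78\zeta_3-18\zeta_4+120\zeta_5\right)u^5,\nonumber\\
\gamma&=u-\frac56u^2+\frac72u^3-\left(\frac{477}{32}+\frac32\zeta_3+3\zeta_4\right)u^4,\nonumber\\
b&=\frac12+\frac1{16}u^2+\left(\frac12\zeta_3-\frac{25}{24}\right)u^3.
\end{align}
Inserted in (\ref{RG}), they give the four-loop running of $\lambda$, $\xi$ and $\alpha$. Inserted in (\ref{kappa}), they give
\begin{align}
(2-\gamma)B={}&2-9u+\left(\frac{207}{4}-30\sigma+18\zeta_3\right)u^2\nonumber\\
&+\left(-\frac{3688}{9}+164\sigma-148\zeta_3+36\zeta_4-180\zeta_5+8\tau\right)u^3+O(u^4),
\end{align}
and hence
\begin{align}
B={}&1-4u+\left(\frac{563}{24}-15\sigma+9\zeta_3\right)u^2\nonumber\\
&+\left(-\frac{27323}{144}+\frac{149}{2}\sigma-\frac{139}{2}\zeta_3+18\zeta_4-90\zeta_5+4\tau\right)u^3+O(u^4)\nonumber\\
={}&1-4u+25.487\,u^2-199.99\,u^3+O(u^4).
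\label{B}
\end{align}
Equations (\ref{kappa}), (\ref{E}) and (\ref{B}) determine $\kappa$ through four loops. The first three coefficients of $B$ can be checked by differentiating (\ref{emin}) directly with respect to $L$. The terms through two loops give $1-4u$. At three loops the general potential of Ref.~\cite{Martin} gives $\partial_Lv_3=\frac{1031}{24}-30\sigma+9\zeta_3$ at $y=1$, $L=0$, and (\ref{emin}) then reproduces the coefficient of $u^2$.

We also need the running of the slope. Differentiating $\kappa=\partial_Le/(w+e)$ and Eq.~(\ref{CS}) with respect to $L$, we find
\begin{equation}
\frac{d\kappa}{dt}=\kappa\,(C-\kappa),\qquad
C=\frac{2\gamma+\beta\,d\ln B/du}{2-\gamma}=u-\frac{19}{3}u^2+O(u^3).
\label{run}
\end{equation}
In the perturbative range $B$ and $C$ are positive. The slope is therefore positive wherever $V$ is.

For a classical metric, Eq.~(\ref{Lcl}) gives $Rh_R=(2-\nu)h$, where $\nu=B/(w-E)$ is evaluated at $\mu^2=2\xi R$. Then $V=(1-\nu)h$ and $X\,dV/dX=Rh_R$, so
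\begin{equation}
\kappa_{cl}=\frac{\nu}{1-\nu}=\frac{B(u)}{w-E(u)-B(u)},\qquad u=\frac{\lambda}{16\pi^2}.
\label{kcl}
\end{equation}
This slope is also positive. It increases with $X$, because $d\nu/d\ln R=\nu(C+\nu)$. If $\alpha$ vanishes at the scale $\mu^2=2\xi R$, we obtain the four-loop result for the model of Ref.~\cite{INO},
\begin{equation}
\kappa_{cl}=\frac23u\left[1-\frac{13}{3}u+26.25\,u^2-193.1\,u^3+O(u^4)\right].
\label{kcl0}
\end{equation}
The potential linear in the curvature gives $u/2$ in place of the leading term $2u/3$. That truncation is not controlled, since $\xi R=\lambda\phi^2/6$ on the inflationary solution.

At lowest order, Eqs.~(\ref{kappa}) and (\ref{kcl}) with $w=24\pi^2/(\lb-\lambda)$ reduce to
\begin{equation}
\kappa\simeq\frac{\lb\,(\lb-\lambda)}{24\pi^2\lambda},\qquad
\kappa_{cl}\simeq\frac{\lambda\,(\lb-\lambda)}{24\pi^2\lb},\qquad
\frac{\kappa}{\kappa_{cl}}\simeq\left(\frac{\lb}{\lambda}\right)^2.
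\label{ratio}
\end{equation}
The second expression agrees with the large-$\xi$ limit of Eq.~(29) of Ref.~\cite{Ghilencea}. We see that a classical metric is adequate only for $\xi^2\ll\alpha\lambda$, when the $R^2$ term dominates the energy density.

\section{Inflationary parameters}

We work at first order in slow roll and keep the full dependence on $\kappa(t)$. From (\ref{LE}),
\begin{equation}
p\equiv\frac{d\ln U}{d\ln F}=\kappa+\frac{2+\kappa}{X}.
\label{p}
\end{equation}
The slow-roll parameters and the e-folding number are given by
\begin{equation}
\epsilon=\frac{p^2}{3},\qquad\eta=\frac23\left(p^2+\frac{dp}{d\ln F}\right),\qquad dN=\frac{3}{2p}\,d\ln F .
\end{equation}
Let $s=F/X$. Then $2+p=(2+\kappa)s$, $dt/d\ln F=s$ and $ds/d\ln F=-s(s-1)$. It follows that
\begin{equation}
\frac{dp}{d\ln F}=-\frac{(2+p)(p-k)}{2+k},\qquad
\frac{1}{2+k}\equiv\frac{1}{2+\kappa}-\frac{d\kappa/dt}{(2+\kappa)^2}.
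\label{dp}
\end{equation}
All radiative corrections thus enter through the single function $k$. For the quantized metric, Eq.~(\ref{run}) gives
\begin{equation}
k=\kappa\,\frac{2+2C-\kappa}{2+\kappa+\kappa^2-\kappa C},
\label{k}
\end{equation}
which is positive and close to $\kappa$ at weak coupling. For the classical metric $k>\kappa_{cl}>0$. The spectral index $n_s=1+2\eta-6\epsilon$, the ratio $r=16\epsilon$ and the scalar amplitude are
\begin{equation}
n_s=1-\frac23p^2-\frac43\,\frac{(2+p)(p-k)}{2+k},\qquad r=\frac{16}{3}p^2,\qquad A_s=\frac{U}{8\pi^2p^2},
\label{nsr}
\end{equation}
evaluated at horizon exit.

Counting e-folds back from $\epsilon=1$, we have
\begin{equation}
\frac{dp}{dN}=-\frac23\,\frac{p\,(2+p)(p-k)}{2+k},\qquad p(0)=\sqrt3 .
\label{ode}
\end{equation}
For constant $k$ the solution $p_k(N)$ is given by
\begin{equation}
N=G(p_k)-G(\sqrt3),\qquad G(p)=\frac{3}{2k}\ln\frac{p}{p-k}-\frac34\ln\left(1+\frac2p\right),
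\label{G}
\end{equation}
as one verifies by differentiation. The tree-level solution $p_0(N)$ is the limit $k\to0$.

The running of $k$ can be bounded. Since $(p-k)/(2+k)=(2+p)/(2+k)-1$, the right-hand side of (\ref{ode}) increases strictly with $k$. Suppose that $0<k_-\le k\le k_+$ during the last $N$ e-folds. The comparison theorem for first-order equations then gives
\begin{equation}
p_0(N)<p_{k_-}(N)\le p(N)\le p_{k_+}(N).
\label{bounds}
\end{equation}
Through (\ref{nsr}) this bounds $r$ and $n_s$ from both sides. In particular $r$ always exceeds its tree-level value at the same $N$.

The bounds (\ref{bounds}) do not contain $\xi$. With the couplings fixed at the scale of inflation, the distance from the attractor therefore stays finite as $\xi\to\infty$. This answers the question raised in Ref.~\cite{INO}, for either treatment of the metric. If the couplings are held at a fixed $\mu$ instead, $\xi$ enters through $\ln(M/\mu)$ and causes only a logarithmic drift.

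For large $N$ with $z=2kN/3$ fixed and $k$ constant, Eqs.~(\ref{nsr}) and (\ref{G}) become
\begin{equation}
n_s\simeq1-\frac2N\,\frac{z}{e^z-1},\qquad r\simeq\frac{12}{N^2}\left(\frac{z}{1-e^{-z}}\right)^2 .
\end{equation}
This curve was found for logarithmically corrected Higgs inflation in Ref.~\cite{BKS}, and a constant slope corresponds to the power-law $f(R)$ models of Ref.~\cite{Motohashi}. What is new here is the position of the model on the curve.

For the quantized metric, that position measures the Einstein-frame mass $M_E=M/\sqrt F$ of the heavy mode. Equation (\ref{kappa}) gives $U=M_E^4B/(64\pi^2\kappa)$, and (\ref{nsr}) gives $U=\frac32\pi^2A_sr$. Hence
\begin{equation}
M_E^4=96\pi^4A_s\,r\,\frac{\kappa}{B}\simeq24\pi^4A_s\,r\left[\sqrt{3r}-3(1-n_s)\right].
\label{mass}
\end{equation}
The last form holds at leading order in $u$ and $p$. It does not involve $N$, and so does not depend on reheating.

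\section{Lyapunov stability}

A de Sitter solution of (\ref{LE}) requires $p=0$. Consider an interval $1/4\le X\le X_1$ on which $V>0$ and the couplings are perturbative. By Sec.~3 the slope is positive there, for either treatment of the metric. Equation (\ref{p}) then gives $p>0$, so the loop corrections create no de Sitter solution.

We can also show, without the slow-roll approximation, that inflation ends. Take an expanding, spatially flat Friedmann solution of (\ref{LE}) which starts at $1\le X<X_1$ with energy density $\rho<U(X_1)$. Writing a dot for the Einstein-frame time derivative, we have
\begin{equation}
\rho=\frac12\dot\varphi^2+U=3H^2,\qquad\ddot\varphi+3H\dot\varphi+U_\varphi=0,\qquad\dot\rho=-3H\dot\varphi^2 .
\end{equation}
Thus $\rho$ is a Lyapunov function, and the solution cannot reach $X_1$. If it stayed in the interval forever, it would remain in a compact set with $H$ bounded away from zero. By LaSalle's invariance principle it would approach a point with $\dot\varphi=U_\varphi=0$, and there is none. The solution therefore reaches $X=1/4$ in a finite time. Once $\dot\varphi$ is negative it stays negative, because $\ddot\varphi=-U_\varphi<0$ whenever $\dot\varphi=0$.

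Suppose that the expansion accelerates during the whole descent from $X=1$ to $X=1/4$. Then $\dot\varphi^2<U$, which implies $\rho<3U/2$ and $|d\ln\rho/d\varphi|=|\dot\varphi|/H<\sqrt2$. Over this descent $\varphi$ changes by $\sqrt{3/2}\,\ln(8/5)$, so
\begin{equation}
\frac{U(X=1)}{U(X=1/4)}<\frac32\left(\frac85\right)^{\sqrt3}<4 .
\end{equation}
On the other hand, $\kappa>0$ implies that the same ratio exceeds $16\,(5/8)^2=25/4$. This is a contradiction. The accelerated expansion therefore stops before $X$ falls to $1/4$, where the derivative expansion of Sec.~2 is still valid. At large $\xi$ this establishes the exit expected in Ref.~\cite{INO}.

\section{Numerical results}

The numbers in this section are direct evaluations of the closed formulae above. Table~\ref{tab} lists the values given by (\ref{nsr}) and (\ref{G}) for $N=55$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|c|c|c|c}
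$k$ & $p_k$ & $n_s$ & $r$ & $M_E/10^{16}\,$GeV\\ \hline
0     & 0.02561 & 0.9650 & 0.0035 & ---\\
0.005 & 0.02822 & 0.9681 & 0.0042 & 1.1\\
0.010 & 0.03100 & 0.9711 & 0.0051 & 1.4\\
0.015 & 0.03393 & 0.9738 & 0.0061 & 1.6\\
0.020 & 0.03701 & 0.9762 & 0.0073 & 1.8\\
0.025 & 0.04025 & 0.9784 & 0.0086 & 2.0\\
\end{tabular}
\caption{Inflationary parameters for constant $k$ and $N=55$. The last column uses the first form of Eq.~(\ref{mass}) with $A_s=2.1\times10^{-9}$, $\kappa\simeq k$ and $B\simeq1$.}
\label{tab}
\end{center}
\end{table}

As an example we take $\lambda=0.5$ and $\lb=1.5$ at horizon exit, so that $u=0.009499$ and $w=236.87$. Keeping one, two, three and four terms in each of $B$ and $E$ gives
\begin{equation}
10^2\kappa=1.2665,\quad1.2420,\quad1.2445,\quad1.2443 .
\end{equation}
The successive loop orders settle quickly. Between horizon exit and the end of inflation $t$ changes by about $4.5$. By (\ref{run}) and (\ref{k}), $k$ changes by about $2\%$ from its initial value $0.0124$. The bounds (\ref{bounds}) then give
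\begin{equation}
n_s\simeq0.972,\qquad r\simeq0.0056,
\end{equation}
and the amplitude fixes $\xi\simeq9\times10^3$. With the same couplings and a classical metric, Eq.~(\ref{kcl}) gives $\kappa_{cl}=0.00139$, and hence $n_s\simeq0.966$ and $r\simeq0.0037$. The difference in $n_s$ is twice the present observational error. The neglected second-order slow-roll terms in $n_s$ are of order $N^{-2}$, which is below $10^{-3}$ but larger than the three- and four-loop terms.

We finally compare Table~\ref{tab} with the data of Ref.~\cite{Balkenhol}, keeping $N=55$. The CMB alone is compatible with $k=0$. The one-sigma range including DESI corresponds to $0.008\lesssim k\lesssim0.019$, with $r$ between about $0.005$ and $0.007$. At two sigma both data sets require $k\lesssim0.025$. By (\ref{ratio}) and (\ref{mass}) this means
\begin{equation}
\lb\,(\lb-\lambda)\lesssim6\lambda,\qquad M_E\lesssim2\times10^{16}\,{\rm GeV}.
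\end{equation}
For $\lambda=0.06$ we find $\lb\lesssim0.6$, far below the limit set by perturbativity. No such bound follows from the classical-metric slope, which never exceeds about $\lambda/(24\pi^2)$.

\section{Conclusions}

We have shown that the non-minimally coupled $\phi^4$ model, with its $R^2$ term and a quantized metric, reduces at large $\xi$ to flat-space $\phi^4$ theory with the coupling $\lb$. This gives the inflaton potential and the RG equations to all loop orders in terms of flat-space functions. We have evaluated the slope of the plateau at four loops, with no dependence on the renormalization scale and no expansion in $\xi R$.

The largest change from earlier calculations comes from the metric fluctuations, which multiply the slope by $(\lb/\lambda)^2$ at lowest order. The scalar sector alone can then account for $n_s\simeq0.972$ with couplings of order one. The slope is positive, so $r$ lies above the attractor value and inflation ends. A measurement of $r$ together with $n_s$ would determine the mass of the heavy mode.

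Our result is perturbative in $\lb$ and does not cover $\alpha\to0$ with a quantized metric. In that case the heavy mode is absent from the effective theory, and the inflaton loops are known to be small \cite{Markkanen}. The subtraction in the Jordan frame is part of the definition of the model, and a field-dependent subtraction scale would define a different one \cite{BS}. We have also taken $N$ as an input and have not treated reheating. Gauge and Yukawa couplings enter only the second term of (\ref{Sres}), so the counting (\ref{count}) suggests a similar reduction for the Standard Model.

\end{document}
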